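\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\vthb}{\bar\vartheta}
\newcommand{\bth}{\bm\vartheta}
\newcommand{\tbar}{\bar{\bm\vartheta}}
\newcommand{\bh}{\bm h}
\newcommand{\bk}{\bm k}
\newcommand{\bl}{\bm\lambda}
\newcommand{\io}{\int_0^1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\ii}{\mathrm i}
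\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Shape programming of a magnetic elastica: approximation and uniqueness]{Universal approximation and uniqueness in the shape programming of a magnetic elastica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, formulated by Durastanti, Giacomelli and Tomassetti, of choosing the magnetization of a cantilever and a list of uniform magnetic fields so that the beam approaches a list of target shapes. The cost penalizes the oscillation of the magnetization with weight $\eps$ and the fields with weight $\gamma$. We prove that a single magnetization can reproduce any continuous path of shapes to any accuracy, by equilibria which are unique global minimizers of the energy. Hence the unpenalized cost always has infimum zero. We then show that every minimizer of the cost has a unique Lagrange multiplier, with no non-resonance assumption. For targets of $L^2$ norm $\Theta$, the minimizer is unique if $\gamma\ge\min\{\Theta,\Theta^2\}+\Theta^2/\eps$, and this threshold is optimal up to an absolute constant. For all $\eps,\gamma>0$, uniqueness fails for some target but holds on an open dense set of targets.
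\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
A slender elastomer filled with hard magnetic particles bends in a magnetic field, in a way which is encoded in its magnetization. Shape programming is the corresponding inverse problem: one prescribes the shapes and looks for the magnetization and the fields. It has been approached numerically in \cite{Lum,CT}. For a single target, explicit designs in which the width of the beam varies are given in \cite{Li}.

A rigorous theory for a planar cantilever was started by Durastanti, Giacomelli and Tomassetti \cite{DGT}. In \cite[Section 1.6]{DGT} they ask whether the problem is well posed without penalization, how far uniqueness extends, how global minimizers can be recognized among critical points, and whether the beam can follow a prescribed path. We answer the first question, determine the range of uniqueness up to an absolute constant, give a sufficient criterion for the third question, and answer the fourth in the quasi-static regime.

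\subsection{The mathematical model}
Let $I=(0,1)$, $V=\{v\in H^1(I):v(0)=0\}$ and $\vec m(v)=(\cos v,\sin v)$. The \emph{shape} $\vth\in V$ is the angle of the tangent to the beam. The \emph{design} $\alpha\in V$ is the angle between the magnetization and the tangent. In a uniform field $\vec h\in\R^2$ the energy is
\begin{equation}\label{energy}
\mathcal E(\vth)=\io\Big(\frac12(\vth')^2-\vec h\cdot\vec m(\alpha+\vth)\Big)ds,
\end{equation}
and its critical points solve the \emph{state equation}
\begin{equation}\label{state}
-\vth''=\vec h\cdot D\vec m(\alpha+\vth)\ \text{ in }I,\qquad\vth(0)=\vth'(1)=0 .
\end{equation}
The energy always has a global minimizer. The solution of \eqref{state} is unique if $|\vec h|<\pi^2/4$, whereas larger fields may buckle the beam \cite[Section 4]{DGT}.

\subsection{The optimal design-control problem}
We are given targets $\tbar=(\vthb_1,\dots,\vthb_n)\in L^2(I)^n$, and we set $\Theta^2=\sum_i\io\vthb_i^2$. The unknown is
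\[
x=(\bh,\alpha,\bth)\in\cH:=\R^{2n}\times V\times V^n,\qquad\bh=(\vec h_1,\dots,\vec h_n).
\]
The \emph{admissible set} $\cA$ is the zero set of the map $G:\cH\to(V^n)'$ given by
\[
\langle G(x),\bm u\rangle=\sum_{i=1}^n\io\big(\vth_i'u_i'-\vec h_i\cdot D\vec m(\alpha+\vth_i)\,u_i\big).
\]
Thus $x\in\cA$ if each $\vth_i$ solves \eqref{state} with field $\vec h_i$. For $\eps,\gamma\ge0$, the problem is to minimize on $\cA$ the \emph{cost}
\[
\cC(x)=\cC_{\eps,\gamma}(x)=\frac12\sum_{i=1}^n\io|\vth_i-\vthb_i|^2+\frac\eps2\io|\alpha'|^2+\frac\gamma2\sum_{i=1}^n|\vec h_i|^2 .
\]
Unless an energy is mentioned, ``minimizer'' means a global minimizer of $\cC$ in $\cA$. A target is \emph{attainable} if it is the component $\bth$ of a point of $\cA$.

The critical points of the Lagrangian $\cL(x,\bl)=\cC(x)-\langle G(x),\bl\rangle$ on $\cH\times V^n$ are the solutions of
\begin{equation}\label{EQ}
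\left\{\begin{array}{lll}
(P_{\vth_i}):&-\vth_i''=\vec h_i\cdot D\vec m(\alpha+\vth_i),&\vth_i'(1)=0,\\[2pt]
(P_{\lambda_i}):&-\lambda_i''-\lambda_i\vec h_i\cdot D^2\vec m(\alpha+\vth_i)=\vth_i-\vthb_i,&\lambda_i'(1)=0,\\[2pt]
(P_\alpha):&\eps\alpha''=\sum_j\lambda_j\vec h_j\cdot D^2\vec m(\alpha+\vth_j),&\eps\alpha'(1)=0,\\[2pt]
(P_{\vec h_i}):&\gamma\vec h_i=-\io\lambda_iD\vec m(\alpha+\vth_i),&
\end{array}\right.
\end{equation}
for $i=1,\dots,n$. The following is proved in \cite[Theorems 1.2, 1.4, 1.7 and 1.8]{DGT}.
\begin{itemize}
\item Minimizers exist if $\eps,\gamma>0$.
\item A minimizer solves \eqref{EQ} if none of the linearized state equations is resonant.
\item Let the targets be continuous, $\eps>0$ and $K<\pi^2/4$. If $\gamma$ exceeds an unspecified threshold depending on $\tbar$, $\eps$ and $K$, then the minimizer is unique, and it is the only solution of \eqref{EQ} with $\max_i|\vec h_i|\le K$.
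\end{itemize}

\subsection{Our results}
We begin with the shapes that one beam can assume. It turns out that there is no restriction on them, even if only the intensity of the field is varied and only ground states are accepted.

\begin{theorem}\label{th:approx}
Let $\vthb\in C([0,1]\times[1,2])$ with $\vthb(0,\cdot)=0$, and let $\delta>0$. There exist $H>0$ and $\alpha\in C_c^\infty(I)$ such that, for every $t\in[1,2]$, the energy \eqref{energy} with $\vec h=(tH,0)$ has a unique global minimizer $\vth_t\in V$, and
\[
\|\vth_t-\vthb(\cdot,t)\|_\infty<\delta .
\]
Moreover, the second variation of the energy at $\vth_t$ is coercive, and $t\mapsto\vth_t$ is smooth.
\end{theorem}

\begin{coro}\label{cor:inf}
For every $n\ge1$ and every $\tbar\in L^2(I)^n$:
\begin{itemize}
\item[$(i)$] $\inf_\cA\cC_{0,0}=0$. Hence $\cC_{0,0}$ has a minimizer if and only if $\tbar$ is attainable. The attainable targets form a dense meagre subset of $L^2(I)^n$.
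\item[$(ii)$] As $\eps,\gamma\to0^+$, at any relative rate, the states of the minimizers of $\cC_{\eps,\gamma}$ converge to $\tbar$ in $L^2(I)^n$.
\end{itemize}
\end{coro}

Whether $\inf\cC_{0,0}$ can be positive was left open in \cite[Remark 1.3]{DGT}. The non-density asserted in that remark concerns the stronger $H^1$ topology.

The proof, in Section \ref{sec:approx}, uses the effective potential of Kapitza's pendulum \cite{Kap}, with arclength in place of time. Such averaging is a standard tool in the control of mechanical systems \cite{Bullo,BS}. Its iteration to generate new modes is the saturation method of Agrachev and Sarychev \cite{AS}; see \cite{ABS} for ensembles of systems and \cite{DN} for a saturation by squares of gradients. Those works concern initial value problems. Here we need a variational version, which preserves the uniqueness and the stability of the ground state of a boundary value problem.

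Next, the non-resonance assumption can be removed.

\begin{theorem}\label{th:lag}
The differential $DG(x)$ is surjective at every $x\in\cH$. Consequently, $\cA$ is a smooth submanifold of $\cH$. For all $\eps,\gamma\ge0$ and every local minimizer $x$, there is exactly one $\bl\in V^n$ such that $(x,\bl)$ solves \eqref{EQ}.
\end{theorem}

For equations with a distributed control, singular linearizations are handled by unique continuation; see \cite{Vex} and the references therein. In our problem the two components of $\vec h_i$ are enough, because rotating the field amounts to rotating the clamp.

We now turn to uniqueness. Let
\[
\Gamma(\Theta,\eps)=\min\{\Theta,\Theta^2\}+\frac{\Theta^2}{\eps}.
\]

\begin{theorem}\label{th:thr}
Let $n\ge1$ and $\eps,\gamma>0$.
\begin{itemize}
\item[$(i)$] If $\tbar\in L^2(I)^n$ and $\gamma\ge\Gamma(\Theta,\eps)$, then the minimizer is unique.
\item[$(ii)$] Let $K>0$ be arbitrary. If $\gamma\ge(1+2\Theta)\cosh\sqrt K+2\Theta^2/\eps$, then every solution of \eqref{EQ} with $\max_i|\vec h_i|\le K$ consists of this minimizer and its multiplier.
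\item[$(iii)$] There are absolute constants $c_0,C_0>0$ with the following property. For all $n,\eps,\gamma$, there is a smooth target with $\gamma\ge c_0\Gamma(\Theta,\eps)$ which has at least two minimizers, with different states. All its minimizers satisfy $\max_i|\vec h_i|\le C_0\sqrt{\eps/\gamma}$.
\end{itemize}
\end{theorem}

Thus the radius of the largest ball centred at $0$ in $L^2(I)^n$ on which uniqueness holds is comparable to $\min\{\sqrt{\eps\gamma},\sqrt\gamma+\gamma\}$, with absolute constants. Outside this ball, non-uniqueness remains exceptional.

\begin{theorem}\label{th:gen}
For all $n\ge1$ and $\eps,\gamma>0$ there is an open dense set $\mathcal O\subset L^2(I)^n$ such that every target in $\mathcal O$ has exactly one minimizer. The minimizer and its multiplier are $C^\infty$ functions of the target in $\mathcal O$.
\end{theorem}

\begin{remark}
The bound $\max_i|\vec h_i|<\pi^2/4$, whose role is questioned in \cite[Section 1.6]{DGT}, is neither sufficient nor necessary for uniqueness. By Theorem \ref{th:thr}$(iii)$ with $\gamma/\eps$ large, uniqueness can fail with arbitrarily weak fields. By Theorem \ref{th:gen} and Corollary \ref{cor:inf}$(ii)$, it can hold with states close to arbitrarily large targets, hence with arbitrarily strong fields.
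\end{remark}

Parts $(i)$ and $(ii)$ of Theorem \ref{th:thr} follow from a test for global minimality of a solution of \eqref{EQ} (Proposition \ref{prop:test}), in the spirit of Ahmad Ali, Deckelnick and Hinze \cite{ADH}. Non-uniqueness for other tracking problems was found by Pighin \cite{Pig} and by Christof and Hafemeyer \cite{CH}. The abstract result of \cite{CH} does not apply here, since it needs a freely chosen reference control. Generic uniqueness with respect to terminal costs and initial data is studied in \cite{BMN}. Our proof of Theorem \ref{th:gen} starts from the classical device of moving the target towards a best approximation, also used in \cite{CH}. This only makes the \emph{state} unique. The main work is to show that the state then determines the design and the fields.

\subsection{Open problems}
We determine the uniqueness threshold only up to an absolute constant, and we have not tried to optimize it. Theorem \ref{th:approx} gives no rate for $H$ or for the oscillation of $\alpha$ in terms of $\delta$. It is also a quasi-static statement: inertia and the interaction with a surrounding medium are not considered.

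\section{Notation and preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(I)$ and $\|v\|=\|v'\|_2$ for the norm of $V$. Lists of vectors or functions carry the Euclidean product norm. With $c:=4/\pi^2<0.41$,
\[
\|v\|_\infty\le\|v\|,\qquad\|v\|_2^2\le c\|v\|^2\qquad\text{for }v\in V .
\]
The solution of $-u''=f$, $u(0)=u'(1)=0$, is $\sS f(s)=\io\min\{s,\sigma\}f(\sigma)\,d\sigma$. The operator $\sS$ is symmetric and injective on $L^2(I)$, and
\begin{equation}\label{green}
\|\sS f\|_2\le c\|f\|_2,\qquad\|\sS f\|_\infty\le\|f\|_2/\sqrt3 .
\end{equation}
We let $w=\sS1=s-s^2/2$. For $x\in\cH$ we abbreviate
\[
\varphi_i=\alpha+\vth_i,\qquad q_i=\vec h_i\cdot D\vec m(\varphi_i),\qquad r_i=\vec h_i\cdot D^2\vec m(\varphi_i),\qquad e_i=\vth_i-\vthb_i .
\]
Then
\begin{equation}\label{qr}
q_i^2+r_i^2=|\vec h_i|^2,\qquad q_i'=r_i\varphi_i',\qquad r_i'=-q_i\varphi_i',\qquad\vec h_i=(-r_i(0),q_i(0)),
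\end{equation}
and $x\in\cA$ means that $\vth_i=\sS q_i$ for all $i$. Superposition with a smooth function is a smooth map on $H^1(I)$, so $G$ and $\cL$ are of class $C^\infty$.

\begin{lemma}\label{lem:basic}
Let $\eps,\gamma>0$.
\begin{itemize}
\item[$(i)$] Every minimizer satisfies $\|\bm e\|_2^2+\gamma|\bh|^2\le\Theta^2$ and $\gamma|\bh|\le2c\Theta$.
\item[$(ii)$] Let $\tbar_k\to\tbar$ in $L^2(I)^n$, and let $x_k$ be a minimizer for $\tbar_k$. Then a subsequence of $x_k$ converges in $\cH$ to a minimizer for $\tbar$.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound follows from $\cC(x)\le\cC(0)$. Together with \eqref{green}, it gives
\[
\gamma|\bh|^2\le\Theta^2-\|\bm e\|_2^2\le2\Theta\|\bth\|_2\le2c\Theta|\bh| .
\]
In $(ii)$, comparison with $0$ bounds $\bh_k$ and $\alpha_k$, and the state equation bounds $\bth_k$ in $H^2$. Along a subsequence, $\bh_k$ and $\bth_k$ converge strongly, and $\alpha_k$ converges weakly and uniformly. The limit $x$ belongs to $\cA$. By lower semicontinuity it is a minimizer for $\tbar$, and comparison with $x$ shows that the minimal costs converge to $\cC(x)$. Hence $\|\alpha_k\|\to\|\alpha\|$, and the convergence is strong.
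\end{proof}

\section{Approximation of arbitrary shapes}\label{sec:approx}

In this section we prove Theorem \ref{th:approx}. We start from an artificial energy whose ground states are exactly the targets, and we simplify it in finitely many steps until it has the form \eqref{energy}. By uniform approximation we may assume that $\vthb$ is smooth, with $\vthb(0,t)=\partial_s\vthb(1,t)=0$.

A \emph{potential} is a smooth real function $U(s,t,\theta)$ on $[0,1]\times[1,2]\times\R$ which is $2\pi$-periodic in $\theta$. We set
\[
E^t_U(v)=\io\Big(\frac12(v')^2+U(s,t,v)\Big)ds,\qquad v\in V .
\]

\begin{defin}
A potential $U$ is \emph{good} if, for every $t\in[1,2]$, the functional $E^t_U$ has a unique global minimizer $\vth_t$, the form $D^2E^t_U(\vth_t)$ is coercive, and $\|\vth_t-\vthb(\cdot,t)\|_\infty<\delta$.
\end{defin}

Adding a function of $(s,t)$ does not affect this property. A sequence of potentials is \emph{negligible} if it tends to zero uniformly together with its first two $\theta$-derivatives. A \emph{remainder} is a sequence of functionals
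\[
R_N^t(v)=\io\big(a_N(s,t,v)(v')^2+b_N(s,t,v)v'+d_N(s,t,v)\big)ds
\]
with $a_N,b_N,d_N$ negligible. Since $\|v\|_\infty\le\|v\|$, a remainder satisfies
\begin{equation}\label{rem}
|R^t_N(v)|+\|D^2R^t_N(v)\|\le o(1)\,(1+\|v\|^2)\quad\text{uniformly in $t$ and $v$.}
\end{equation}
If $f$ is a potential and $g_N\in C^\infty([0,1])$ tends to zero weakly in $L^2(I)$, then
\begin{equation}\label{weak}
\io g_N(s)f(s,t,v)\,ds\quad\text{is a remainder.}
\end{equation}
Indeed, $P_N(s)=\int_s^1g_N$ tends to zero uniformly, and the integral equals $P_N(0)f(0,t,0)+\io P_N(f_s+f_\theta v')$.

\begin{defin}
We write $U_N\leadsto U$ if there is a negligible sequence $\omega_N$, vanishing at $s=0$, such that $E^t_{U_N}\big(v+\omega_N(\cdot,t,v)\big)-E^t_U(v)$ is a remainder.
\end{defin}

\begin{lemma}\label{lem:persist}
If $U$ is good and $U_N\leadsto U$, then $U_N$ is good for all large $N$.
\end{lemma}

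\begin{proof}
Otherwise, along a subsequence, the definition fails for $U_N$ at some $t_N$, and $t_N\to t$. For large $N$ the map $\theta\mapsto\theta+\omega_N(s,t_N,\theta)$ is a diffeomorphism of $\R$. It depends smoothly on $s$ and is the identity at $s=0$. Hence $\Phi_N(v)=v+\omega_N(\cdot,t_N,v)$ is a smooth diffeomorphism of $V$.

Let $F_N=E^{t_N}_{U_N}\circ\Phi_N$. Since $U(s,t_N,\theta)-U(s,t,\theta)$ is negligible, $F_N-E^t_U$ obeys the bound \eqref{rem}. The functional $F_N$ has a minimizer, because $E^{t_N}_{U_N}$ has one. By \eqref{rem}, any sequence $v_N$ of such minimizers is bounded and is a minimizing sequence for $E^t_U$. It therefore converges weakly and uniformly to the unique minimizer $\vth_t$. The Dirichlet integrals converge as well, so the convergence is strong.

On a small ball around $\vth_t$ the form $D^2E^t_U$ is uniformly coercive. By \eqref{rem}, so is $D^2F_N$ for large $N$. All minimizers of $F_N$ eventually lie in this ball, so $F_N$ has a unique minimizer, with coercive second variation. The same then holds for $E^{t_N}_{U_N}$. Finally,
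\[
\|\Phi_N(v_N)-\vthb(\cdot,t_N)\|_\infty\to\|\vth_t-\vthb(\cdot,t)\|_\infty<\delta,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:aver}
Let $U$ and $W$ be potentials and let $g_N(s)=\sqrt2\sin(N\pi s)$. Then
\[
U+g_N'W\leadsto U-\tfrac12W_\theta^2 .
\]
\end{lemma}

\begin{proof}
Since $g_N(0)=g_N(1)=0$, integration by parts gives
\begin{equation}\label{square}
E^t_{U+g_N'W}(\vth)=\io\Big(\frac12(\vth'-g_NW_\theta)^2+U-\frac12g_N^2W_\theta^2-g_NW_s\Big),
\end{equation}
where the potentials are evaluated at $(s,t,\vth)$. Let $Q_N(s)=\int_0^sg_N=O(1/N)$ and $\omega_N=Q_NW_\theta$, and put $\vth=v+\omega_N(\cdot,t,v)$. For every potential $f$, the difference $f(s,t,\theta+\omega_N)-f(s,t,\theta)$ is negligible. Moreover,
\[
\vth'-g_NW_\theta(s,t,\vth)=v'+Q_N(W_{\theta\theta}v'+W_{s\theta})(s,t,v)+g_N\big(W_\theta(s,t,v)-W_\theta(s,t,\vth)\big).
\]
Therefore, up to a remainder, \eqref{square} equals
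\[
\io\Big(\frac12(v')^2+\Big(U-\frac12g_N^2W_\theta^2-g_NW_s\Big)(s,t,v)\Big).
\]
Both $g_N$ and $g_N^2-1$ tend weakly to zero, so \eqref{weak} completes the proof.
\end{proof}

Let $z=te^{\ii\theta}$, and let $\cP_k$ be the vector space of the potentials
\[
\re\sum_{a+b\le k}c_{ab}(s)z^a\bar z^b,\qquad c_{ab}\in C^\infty([0,1];\mathbb C).
\]

\begin{lemma}\label{lem:alg}
Let $k\ge1$. Every element of $\cP_{k+1}$ can be written as
\begin{equation}\label{dec}
U_0+f(s,t)-\frac12\sum_{j=1}^M(\partial_\theta W_j)^2,\qquad U_0,W_1,\dots,W_M\in\cP_k .
\end{equation}
\end{lemma}

\begin{proof}
The potentials of the form \eqref{dec} form a convex cone $\mathcal K$. If $W\in\cP_k$, then $W_\theta^2$ is a trigonometric polynomial of degree at most $2k$ in $\theta$. Hence
\[
\sum_{l=0}^{2k}W_\theta^2\Big(s,t,\theta+\frac{2\pi l}{2k+1}\Big)
\]
does not depend on $\theta$. Since $\cP_k$ is invariant under translations in $\theta$, this shows that $+W_\theta^2\in\mathcal K$. Thus $\mathcal K$ is a vector space. By polarization, it contains $W_\theta\tilde W_\theta$ for all $W,\tilde W\in\cP_k$. It then also contains $\re(W_\theta\tilde W_\theta)$ for all $W,\tilde W\in\cP_k+\ii\cP_k$.

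It remains to consider $\re(c_{ab}z^a\bar z^b)$ with $a+b=k+1$. If $a=b$, this does not depend on $\theta$. By conjugation we may therefore assume $a>b$. We factor
\[
z^a\bar z^b=z\cdot z^{a-1}\bar z^b\quad\text{if }a>b+1,\qquad z^a\bar z^b=\bar z\cdot z^a\bar z^{b-1}\quad\text{if }a=b+1,
\]
noting that $b\ge1$ in the second case. Each factor is a monomial $z^j\bar z^l$ with $j+l\le k$ and $j\ne l$, so it is the $\theta$-derivative of $z^j\bar z^l/(\ii(j-l))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx}]
We divide the proof into steps.

\smallskip
{\it (A). A good potential.} Let $B=\|\vthb_{ss}\|_\infty$ and, for $\Lambda>0$,
\[
U^*=\Lambda\big(1-\cos(\theta-\vthb)\big)+\vthb_{ss}\sin(\theta-\vthb).
\]
Fix $t$ and write $\vthb=\vthb(\cdot,t)$. For $u\in V$, integration by parts gives
\[
E^t_{U^*}(\vthb+u)-E^t_{U^*}(\vthb)=\io\Big(\frac12(u')^2+\Lambda(1-\cos u)-\vthb_{ss}(u-\sin u)\Big).
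\]
We claim that this is at least $\frac14\|u\|^2$ if $\Lambda$ is large in terms of $B$. If $\|u\|_\infty\le\pi$, the claim follows from $1-\cos u\ge2u^2/\pi^2$ and $|u-\sin u|\le\pi u^2/6$. If $\|u\|_\infty>\pi$, then, since $u(0)=0$,
\[
\io\Big(\frac14(u')^2+\Lambda(1-\cos u)\Big)\ge\sqrt{2\Lambda}\io|u'|\Big|\sin\frac u2\Big|\ge\sqrt{2\Lambda}\int_0^{\|u\|_\infty}\Big|\sin\frac\sigma2\Big|d\sigma\ge\frac{\sqrt{2\Lambda}}\pi\|u\|_\infty ,
\]
whereas $|\vthb_{ss}(u-\sin u)|\le2B\|u\|_\infty$. This proves the claim. Hence $U^*$ is good.

\smallskip
{\it (B). A good polynomial potential.} We have $U^*=\Lambda+\re(A(s,t)z)$ with $A$ smooth and complex valued. Approximate $A$ uniformly by polynomials $A_N$ in $s$ and $t^2=z\bar z$. Then $\re((A_N-A)z)$ is negligible. By Lemma \ref{lem:persist}, some $\cP_k$ with $k\ge1$ contains a good potential.

\smallskip
{\it (C). Lowering the degree.} Suppose that $k\ge1$ and that $\cP_{k+1}$ contains a good potential. Write it as in \eqref{dec} and discard $f$. By Lemmas \ref{lem:persist} and \ref{lem:aver}, for some $N$ the potential
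\[
(U_0+g_N'W_M)-\frac12\sum_{j=1}^{M-1}(\partial_\theta W_j)^2
\]
is good, and $U_0+g_N'W_M\in\cP_k$. After $M$ such steps we reach a good element of $\cP_k$. By descending induction, there is a good potential of the form $\re(\zeta(s)z)$ with $\zeta\in C^\infty([0,1];\mathbb C)$.

\smallskip
{\it (D). Constant intensity of the magnetization.} Fix $H>\|\zeta\|_\infty$. Every point of the unit disc is the midpoint of two points of the unit circle. Approximating $\zeta$ by step functions and alternating between two such points, we see that $-\zeta/H$ is a weak $L^2$ limit of functions $e^{\ii\alpha_N}$, with $\alpha_N$ real step functions. By density we may instead take $\alpha_N\in C_c^\infty(I)$. Applying \eqref{weak} to the real and imaginary parts of $He^{\ii\alpha_N}+\zeta$, we obtain
\[
-tH\cos(\alpha_N+\theta)=\re(-He^{\ii\alpha_N}z)\leadsto\re(\zeta z).
\]
So $-tH\cos(\alpha_N+\theta)$ is good for large $N$. This is the potential of \eqref{energy} with $\alpha=\alpha_N$ and $\vec h=(tH,0)$.

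Finally, the compactness argument of Lemma \ref{lem:persist} shows that $t\mapsto\vth_t$ is continuous. It is then smooth by the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inf}]
Approximate each $\vthb_i$ in $L^2(I)$ by a continuous function vanishing at $0$. Assign these functions to distinct values $t_1,\dots,t_n\in[1,2]$ and interpolate continuously in $t$. Theorem \ref{th:approx} then gives points of $\cA$ at which $\cC_{0,0}$ is arbitrarily small. Attainable targets belong to $H^2(I)^n$, which is a countable union of compact subsets of $L^2(I)^n$. This proves $(i)$. For $(ii)$, note that $\limsup_{\eps,\gamma\to0}\min_\cA\cC_{\eps,\gamma}\le\cC_{0,0}(x)$ for every $x\in\cA$.
\end{proof}

\section{The Lagrange multiplier formulation}

\begin{proof}[Proof of Theorem \ref{th:lag}]
We keep $\alpha$ fixed, so that the components of $DG(x)$ decouple. It suffices to show that for each $i$ the map from $\R^2\times V$ to $V'$ given by
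\[
(\vec k,\iota)\longmapsto\Big[u\mapsto\io\big(\iota'u'-r_i\iota u-u\,\vec k\cdot D\vec m(\varphi_i)\big)\Big]
\]
is onto. Its restriction to $\vec k=0$ is a compact perturbation of the Riesz isomorphism. Hence its range is closed, being a finite-dimensional extension of a closed subspace. Let $u\in V$ annihilate the range. Then
\[
-u''=r_iu,\qquad u(0)=u'(1)=0,\qquad\io u\,D\vec m(\varphi_i)=0 .
\]
Rotating the last identity by $\pi/2$ gives $\io u\,D^2\vec m(\varphi_i)=0$. Therefore $u'(0)=\io r_iu=0$. Thus $u$ has zero Cauchy data at $s=0$, and $u\equiv0$.

By the implicit function theorem, $\cA$ is a smooth submanifold with tangent space $\ker DG(x)$. At a local minimizer, $D\cC(x)$ vanishes on this kernel. Since $DG(x)$ is onto, $D\cC(x)=\langle DG(x)(\cdot),\bl\rangle$ for exactly one $\bl\in V^n$.
\end{proof}

The same observation controls the multiplier beyond the buckling threshold.

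\begin{lemma}\label{lem:mult}
Every solution of \eqref{EQ} satisfies $\gamma|\vec h_i|\le\|\lambda_i\|_2$ and
\begin{equation}\label{volt}
\lambda_i(s)=\sS e_i(s)-\int_0^s(s-\sigma)r_i(\sigma)\lambda_i(\sigma)\,d\sigma,\qquad\|\lambda_i\|_\infty\le\frac{\cosh\sqrt{|\vec h_i|}}{\sqrt3}\|e_i\|_2 .
\end{equation}
If in addition $c|\vec h_i|<1$, then
\begin{equation}\label{small}
\|\lambda_i\|_2\le\frac{c\,\|e_i\|_2}{1-c|\vec h_i|},\qquad\|\lambda_i\|_\infty\le\frac{\|e_i\|_2}{\sqrt3\,(1-c|\vec h_i|)} .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is immediate from $(P_{\vec h_i})$. That equation also shows that $\io\lambda_iD\vec m(\varphi_i)$ is parallel to $\vec h_i$. Its rotation by $\pi/2$ is then orthogonal to $\vec h_i$, that is, $\io r_i\lambda_i=0$. Integrating $(P_{\lambda_i})$ we find $\lambda_i'(0)=\io e_i=(\sS e_i)'(0)$, which gives the integral equation in \eqref{volt}. The bound in \eqref{volt} follows by iterating it and using \eqref{green}.

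Finally, $\lambda_i=\sS f$ with $f=r_i\lambda_i+e_i$, and $\|f\|_2\le c|\vec h_i|\|f\|_2+\|e_i\|_2$. Together with \eqref{green}, this gives \eqref{small}.
\end{proof}

\section{A test for global minimality; uniqueness above the threshold}

In this section and in the next two, $\eps,\gamma>0$.

\begin{prop}\label{prop:test}
Let $(x,\bl)$ solve \eqref{EQ}. Then $x$ is the unique minimizer if one of the following conditions holds:
\begin{itemize}
\item[$(i)$] $\displaystyle\rho:=\sum_{i=1}^n\Big(\frac1\gamma\|\lambda_i\|_2^2+|\vec h_i|\|\lambda_i\|_\infty\Big)<\frac\eps{\eps+c}$;
\smallskip
\item[$(ii)$] $c\max_i|\vec h_i|\le\frac13$, and $\gamma\ge E+E^2/\eps$ for some $E>0$ with $\|\bm e\|_2\le E$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tilde x=x+(\bk,\beta,\bm\iota)\in\cA$ satisfy $\cC(\tilde x)\le\cC(x)$, and set $\eta_i=\beta+\iota_i$. We have to show that $\tilde x=x$. Since $\cC=\cL(\cdot,\bl)$ on $\cA$ and $D_x\cL(x,\bl)=0$,
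\[
\cC(\tilde x)-\cC(x)=\frac12\|\bm\iota\|_2^2+\frac\eps2\|\beta\|^2+\frac\gamma2|\bk|^2+\sum_i\io\lambda_iR_i,
\]
where
\[
R_i=\vec k_i\cdot\big(D\vec m(\varphi_i+\eta_i)-D\vec m(\varphi_i)\big)+\vec h_i\cdot\big(D\vec m(\varphi_i+\eta_i)-D\vec m(\varphi_i)-\eta_iD^2\vec m(\varphi_i)\big).
\]
As $|R_i|\le|\vec k_i||\eta_i|+\frac12|\vec h_i|\eta_i^2$, we deduce
\begin{equation}\label{key}
\|\bm\iota\|_2^2+\frac\eps c\|\beta\|_2^2+\gamma|\bk|^2\le\sum_i\Big(2|\vec k_i|\|\lambda_i\|_2\|\eta_i\|_2+|\vec h_i|\|\lambda_i\|_\infty\|\eta_i\|_2^2\Big).
\end{equation}

{\it (A). Proof under condition $(i)$.} Let $X=\|\bm\iota\|_2^2+\frac\eps c\|\beta\|_2^2$. By the Cauchy--Schwarz inequality, $\|\eta_i\|_2^2\le(1+c/\eps)X$. Using
\[
2|\vec k_i|\|\lambda_i\|_2\|\eta_i\|_2\le\gamma|\vec k_i|^2+\gamma^{-1}\|\lambda_i\|_2^2\|\eta_i\|_2^2
\]
in \eqref{key}, we get $X\le\rho(1+c/\eps)X$. Hence $X=0$, and \eqref{key} then gives $\bk=0$.

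\smallskip
{\it (B). Proof under condition $(ii)$.} Subtracting the state equations, we have $\|\iota_i\|_2\le c(|\vec k_i|+|\vec h_i|\|\eta_i\|_2)$. Therefore
\begin{equation}\label{eta}
\|\eta_i\|_2\le\tfrac32\big(\|\beta\|_2+c|\bk|\big).
\end{equation}
By Lemma \ref{lem:mult}, $\gamma|\vec h_i|\le\|\lambda_i\|_2\le\frac32c\|e_i\|_2$ and $\|\lambda_i\|_\infty\le\frac{\sqrt3}2\|e_i\|_2$. Put
\[
u=\sqrt\gamma\,|\bk|,\qquad v=E\|\beta\|_2/\sqrt\gamma,\qquad\tau=E/\gamma\in(0,1).
\]
Since $c<0.41$, the right-hand side of \eqref{key} is at most
\[
\frac{9c}2\,u(v+c\tau u)+\frac{27\sqrt3\,c}{16}(v+c\tau u)^2\le\tau u^2+(1.9+\tau)uv+1.2\,v^2 .
\]
The assumption on $\gamma$ reads $\eps\gamma/E^2\ge1/(1-\tau)$. So the left-hand side of \eqref{key} is at least $u^2+2.4\,v^2/(1-\tau)$. It follows that
\[
(1-\tau)u^2-(1.9+\tau)uv+\Big(\frac{2.4}{1-\tau}-1.2\Big)v^2\le0 .
\]
This quadratic form is positive definite, because $(1.9+\tau)^2<4.8(1+\tau)$ on $[0,1]$. Thus $\bk=0$ and $\beta=0$, and \eqref{eta} gives $\bm\iota=0$.
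\end{proof}

\begin{proof}[Proof of Theorem \ref{th:thr}$(i)$]
If $\Theta=0$, the only minimizer is $0$. Otherwise, let $x$ be a minimizer, let $\bl$ be its multiplier, and let $b=|\bh|$.

Suppose that $\Theta\le1$. Then $\mu:=\Theta^2/\gamma\le\eps/(1+\eps)<1$. By Lemma \ref{lem:basic}, $b<1$ and $\|\bm e\|_2^2/\gamma\le\mu-b^2\le\mu(1-b^2)$. We use Lemma \ref{lem:mult} and the identity $(1-cb)^2=(1-c^2)(1-b^2)+(b-c)^2$ to obtain
\[
\rho\le\frac{c\,(c+3^{-1/2})}{(1-cb)^2}\,\mu(1-b^2)\le\frac{c\,(c+3^{-1/2})}{1-c^2}\,\mu<\frac\mu2<\frac\eps{\eps+c}.
\]
So Proposition \ref{prop:test}$(i)$ applies.

Suppose that $\Theta>1$. Then $\gamma\ge\Theta+\Theta^2/\eps$. By Lemma \ref{lem:basic}, $\|\bm e\|_2\le\Theta$ and $cb\le2c^2=32/\pi^4<1/3$. So Proposition \ref{prop:test}$(ii)$ applies with $E=\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:thr}$(ii)$]
By Lemma \ref{lem:mult} and the assumption on $\gamma$,
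\[
|\bh|\le\frac{\cosh\sqrt K}{\sqrt3\,\gamma}\|\bm e\|_2\le\frac{\|\bm e\|_2}{\sqrt3\,(1+2\Theta)} .
\]
Hence $\|\bm e\|_2\le\Theta+c|\bh|\le\Theta+\frac14\|\bm e\|_2$. This gives $\|\bm e\|_2\le\frac43\Theta$, and then $|\bh|<\frac12$. If $\Theta=0$, the solution is zero. Otherwise Proposition \ref{prop:test}$(ii)$ applies with $E=\frac43\Theta$. The multiplier is unique by Theorem \ref{th:lag}.
\end{proof}

\section{Optimality of the threshold}

We increase the target along a suitable ray. We show that the straight configuration ceases to be a global minimizer while it is still a strict local one, so that the minimizer has to jump.

\begin{proof}[Proof of Theorem \ref{th:thr}$(iii)$]
If $\vthb_i=0$, every minimizer has $\vec h_i=0$ and $\vth_i=0$. We may therefore assume $n=1$.

The function $\sin(\pi s/2)$ is not in the span of the polynomials $w$ and $\sS w$. Let $y$ be its normalized $L^2$ projection onto their orthogonal complement, and let $p=\sS y$ and $a=\sS p\ne0$. Then
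\begin{equation}\label{orth}
\|y\|_2=1,\qquad\io p=\io pw=0,\qquad\io y\sin\frac{\pi s}2>0 .
\end{equation}
For $t\ge0$ and $x\in\cA$, let $\Delta_t(x)=\cC(x)-\cC(0)$, computed with the target $ty$. Write $\vec h=(h_x,h_y)$. Since $\io y\vth=\io pq$ and $\io p=0$,
\begin{equation}\label{Delta}
\Delta_t(x)=\frac12\|\vth\|_2^2+\frac\eps2\|\alpha\|^2+\frac\gamma2|\vec h|^2+th_x\io p\sin\varphi+th_y\io p\,(1-\cos\varphi).
\end{equation}
We set $t_1=\sqrt{\eps\gamma}/\|a\|$.

\smallskip
{\it (A). For $t<t_1$, the origin is a strict local minimizer.} Let $\nu(x)=|\vec h|+\|\alpha\|$. For $x\in\cA$ with $\nu$ small, $\varphi=O(\nu)$ and $\vth=h_yw+O(\nu^2)$ uniformly on $I$. By \eqref{orth}, the last two terms of \eqref{Delta} add up to $th_x\io p\alpha+O(t\nu^3)$. Since $|\io p\alpha|=|\io a'\alpha'|\le\|a\|\|\alpha\|$,
\[
\Delta_t(x)\ge\Big(1-\frac t{t_1}\Big)\Big(\frac\eps2\|\alpha\|^2+\frac\gamma2|\vec h|^2\Big)-O(t\nu^3).
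\]
Hence for each $t'<t_1$ there is $\nu_0>0$ such that $\Delta_t(x)\ge0$ whenever $t\le t'$ and $\nu(x)\le\nu_0$, with equality only at $x=0$.

\smallskip
{\it (B). For $t=t_1$, the origin is not a minimizer.} Let $\kappa=\sqrt{\gamma/\eps}/\|a\|$. For small $\tau\in\R$, take $\vec h=(\tau,0)$ and $\alpha=-\tau\kappa a$. The corresponding state is
\[
\vth=-\tau\,\sS(\sin\varphi)=\tau^2\kappa\,\sS a+O(\tau^3).
\]
We have $\io pa=\|a\|^2$ and $\io p\,\sS a=\|a\|_2^2$, so that \eqref{Delta} becomes
\[
\Delta_{t_1}=\Big(\frac\eps2\kappa^2\|a\|^2+\frac\gamma2-t_1\kappa\|a\|^2\Big)\tau^2+t_1\kappa\|a\|_2^2\,\tau^3+O(\tau^4).
\]
The coefficient of $\tau^2$ vanishes. Hence $\Delta_{t_1}<0$ for small $\tau<0$.

\smallskip
{\it (C). Two minimizers.} For each $x$, the quantity $\Delta_t(x)$ is affine in $t$, and $\Delta_0(x)\ge0$. So the values $t\ge0$ for which $0$ is a minimizer form a closed interval $[0,t_*]$. By (B), $t_*<t_1$. Choose $t'\in(t_*,t_1)$ and a sequence $\tau_k\in(t_*,t')$ tending to $t_*$. A minimizer $x_k$ for $\tau_ky$ has $\Delta_{\tau_k}(x_k)<0$, so $\nu(x_k)>\nu_0$ by (A). By Lemma \ref{lem:basic}$(ii)$, the target $t_*y$ has a minimizer $x_*$ with $\nu(x_*)\ge\nu_0$, in addition to $0$. The state of $x_*$ is not zero, since otherwise $\Delta_{t_*}(x_*)>0$.

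\smallskip
{\it (D). The size of $t_*$.} We compare with Euler's buckled states (see \cite[Remark 4.5]{DGT}). For small $\sigma>0$, let $\sqrt{H_\sigma}$ be the quarter period of the pendulum $u''=-\sin u$ with amplitude $\sigma$. Then there is an increasing solution of
\[
-\vth_\sigma''=H_\sigma\sin\vth_\sigma,\qquad\vth_\sigma(0)=\vth_\sigma'(1)=0,\qquad\vth_\sigma(1)=\sigma .
\]
As $\sigma\to0$, we have $H_\sigma\to\pi^2/4$ and $\vth_\sigma/\sigma\to\sin(\pi s/2)$ uniformly. By \eqref{orth}, there are absolute constants $\sigma_0,c_1>0$ such that $H_\sigma\le3$ and $\io y\vth_\sigma\ge c_1\sigma$ for $\sigma\le\sigma_0$. The point $((-H_\sigma,0),0,\vth_\sigma)$ is admissible, and $\Delta_{t_*}\ge0$ on $\cA$. Therefore
\[
0\le\tfrac12\sigma^2+\tfrac92\gamma-t_*c_1\sigma .
\]
Take $\sigma=\sigma_0\min\{1,\sqrt\gamma\}$ and recall that $t_*<t_1$. We obtain
\[
\Theta=t_*\le C\min\big\{\sqrt{\eps\gamma},\ \sqrt\gamma+\gamma\big\}
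\]
with an absolute constant $C$. Thus $\Theta^2/\eps\le C^2\gamma$. Moreover, $\Theta^2\le4C^2\gamma$ if $\gamma\le1$, and $\Theta\le2C\gamma$ if $\gamma\ge1$. Hence $c_0\Gamma(\Theta,\eps)\le\gamma$ for an absolute $c_0>0$. The bound on the fields follows from $\gamma|\bh|\le2c\Theta$.
\end{proof}

\section{Generic uniqueness}

In this section the target is denoted by $\bm y$. In general the state does not determine the design: the reflection $(q_i,r_i)\mapsto(q_i,-r_i)$ leaves the torque $q_i$ unchanged. To exclude this ambiguity we use targets with many jumps. These jumps reappear in the fourth derivative of the torque, with coefficients that depend on $\bm r=(r_1,\dots,r_n)$.

We write $f\simeq g$ on an interval if $f-g$ agrees there almost everywhere with a continuous function.

\begin{defin}
A target $\bm y\in L^\infty(I)^n$ is \emph{rough} if, for every open interval $J\subset I$, the only $\bm a\in C(J;\R^n)$ with $\bm a\cdot\bm y\simeq0$ on $J$ is $\bm a=0$.
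\end{defin}

Roughness is preserved by adding continuous functions and by multiplying by nonzero constants. To obtain an example, choose distinct points $s_{jk}\in I$ such that $\{s_{jk}\}_{k\ge1}$ is dense for each $j$, and let $y_j=\sum_k2^{-k}\chi_{(s_{jk},1)}$. The function $\bm a\cdot\bm y$ jumps by $2^{-k}a_j(s_{jk})$ at $s_{jk}$, so $\bm y$ is rough. Consequently, rough targets are dense in $L^2(I)^n$.

Let $(x,\bl)$ solve \eqref{EQ} with a bounded target. Then
\begin{equation}\label{short}
\vth_i''=-q_i,\qquad\lambda_i''=y_i-\vth_i-r_i\lambda_i,\qquad\eps\alpha''=\bm r\cdot\bl .
\end{equation}
We obtain successively that $\lambda_i\in W^{2,\infty}$, that $\alpha,\vth_i,q_i,r_i\in C^2$, and that $\vth_i\in C^4$ and $\alpha,q_i,r_i\in W^{4,\infty}$. Keeping only the highest derivatives, we find
\begin{equation}\label{four}
\eps\varphi_i^{(4)}\simeq\bm r\cdot\bm y,\qquad\eps q_i^{(4)}\simeq r_i\,(\bm r\cdot\bm y),\qquad\eps r_i^{(4)}\simeq-q_i\,(\bm r\cdot\bm y).
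\end{equation}

\begin{lemma}\label{lem:inj}
Let $(x,\bl)$ and $(\tilde x,\tilde\bl)$ solve \eqref{EQ} with the same rough target. If $\bth=\tilde\bth$, then $x=\tilde x$.
\end{lemma}

\begin{proof}
We have $\bm q=\tilde{\bm q}$, so \eqref{four} gives $(r_i\bm r-\tilde r_i\tilde{\bm r})\cdot\bm y\simeq0$. By roughness, $r_ir_j=\tilde r_i\tilde r_j$ for all $i,j$. Thus $\tilde{\bm r}=0$ wherever $\bm r=0$, and on each component $J$ of $\{\bm r\ne0\}$ either $\tilde{\bm r}=\bm r$ or $\tilde{\bm r}=-\bm r$.

Suppose that $\tilde{\bm r}=-\bm r$ on $J$. Let $\Sigma=\{i:\vec h_i\ne0\}$ and $\bm d=\bl-\tilde\bl$. By \eqref{qr},
\[
r_i(\varphi_i+\tilde\varphi_i)'=q_i(\varphi_i+\tilde\varphi_i)'=0\quad\text{on }J .
\]
For $i\in\Sigma$, therefore, $\alpha+\tilde\alpha+2\vth_i$ is constant on $J$. Then \eqref{short} yields, on $J$,
\begin{equation}\label{flip}
\bm r\cdot\bm d=2\eps q_i\quad(i\in\Sigma),\qquad d_j''=-r_j(\lambda_j+\tilde\lambda_j)\quad(j=1,\dots,n).
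\end{equation}
The second identity shows that $d_j\in W^{4,\infty}(J)$ and $d_j^{(4)}\simeq-2r_jy_j$. We differentiate the first identity four times and use \eqref{four}:
\[
-2\sum_jr_j^2y_j-\frac1\eps(\bm q\cdot\bm d)(\bm r\cdot\bm y)\simeq2r_i\,(\bm r\cdot\bm y).
\]
By roughness,
\[
r_j\Big(2r_j+2r_i+\frac1\eps\,\bm q\cdot\bm d\Big)=0\quad\text{on $J$, for all $j$ and all $i\in\Sigma$.}
\]
Fix a point of $J$ and an index $j$ with $r_j\ne0$ there. At this point all the $r_i$ with $i\in\Sigma$ have the same value $r_*=r_j\ne0$, and $\bm q\cdot\bm d=-4\eps r_*$. By \eqref{flip}, the $q_i$ with $i\in\Sigma$ also have a common value $q_*$. Since $q_i=r_i=0$ for $i\notin\Sigma$, the sum $d_*=\sum_{i\in\Sigma}d_i$ satisfies
\[
r_*d_*=2\eps q_*,\qquad q_*d_*=-4\eps r_* .
\]
Hence $q_*^2+2r_*^2=0$, a contradiction.

It follows that $\tilde{\bm r}=\bm r$ on $[0,1]$, and \eqref{qr} gives $\tilde\bh=\bh$. If some $\vec h_i\ne0$, then $(q_i,r_i)$ determines $\varphi_i$ modulo $2\pi$, and $\tilde\alpha=\alpha$ by continuity. If $\bh=0$, then $\alpha=\tilde\alpha=0$ by $(P_\alpha)$.
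\end{proof}

We also need an infinitesimal version of this lemma.

\begin{lemma}\label{lem:lin}
Let $(x,\bl)$ solve \eqref{EQ} with a rough target, and let $\bh\ne0$. Suppose that $(\bk,\beta,\bm\iota,\bm\ell)\in\cH\times V^n$ is in the kernel of the Hessian of $\cL$ at $(x,\bl)$, and that $\bm\iota=0$. Then $\bk=0$, $\beta=0$ and $\bm\ell=0$.
\end{lemma}

\begin{proof}
First, $\{\bm r\ne0\}$ is dense in $I$. Indeed, suppose that $\bm r=0$ on an interval, and take $i$ with $\vec h_i\ne0$. On this interval $q_i\ne0$ and $\varphi_i'=0$ by \eqref{qr}, whereas $\varphi_i''=-q_i$ by \eqref{short}. This is impossible.

The variations of $q_i$ and $r_i$ are
\[
\dot q_i=\vec k_i\cdot D\vec m(\varphi_i)+r_i\beta,\qquad\dot r_i=\vec k_i\cdot D^2\vec m(\varphi_i)-q_i\beta .
\]
The linearization of \eqref{short} reads
\[
\dot q_i=0,\qquad\ell_i''=-r_i\ell_i-\dot r_i\lambda_i,\qquad\eps\beta''=\bm r\cdot\bm\ell+\dot{\bm r}\cdot\bl .
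\]
Thus $\ell_i,\beta,\dot r_i\in C^2$. It follows that $\beta\in W^{4,\infty}$ and $\eps\beta^{(4)}\simeq\dot{\bm r}\cdot\bm y$. Therefore
\[
0=\eps\dot q_i^{(4)}\simeq\eps\dot r_i\varphi_i^{(4)}+\eps r_i\beta^{(4)}\simeq(\dot r_i\bm r+r_i\dot{\bm r})\cdot\bm y .
\]
By roughness, $\dot r_ir_j+r_i\dot r_j=0$ for all $i,j$. This forces $\dot{\bm r}=0$ wherever $\bm r\ne0$, hence everywhere.

Evaluating $\dot q_i=\dot r_i=0$ at $s=0$, we get $\vec k_i=0$. Then $r_i\beta=q_i\beta=0$ for all $i$, so $\beta=0$. The kernel condition now reduces to $\langle DG(x)(\cdot),\bm\ell\rangle=0$, and $\bm\ell=0$ by Theorem \ref{th:lag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $\mathcal O$ be the set of targets having a neighbourhood in which the minimizer is unique and, together with its multiplier, depends smoothly on the target. This set is open. The rough targets $\bm y^0$ with $\io y^0_1w\ne0$ are dense. It therefore suffices to approximate such a $\bm y^0$ by elements of $\mathcal O$.

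\smallskip
{\it (A). A nearby target with a unique minimizer.} Fix $\tau\in(0,1)$. Let $x$ minimize $\cC_{\eps/(1-\tau),\gamma/(1-\tau)}$ for the target $\bm y^0$, and put
\[
\bm y=(1-\tau)\bm y^0+\tau\bth .
\]
This target is rough, and $\|\bm y-\bm y^0\|_2\le\tau\|\bm y^0\|_2$ by Lemma \ref{lem:basic}. For every $\tilde\bth$,
\[
\|\tilde\bth-\bm y\|_2^2=(1-\tau)\|\tilde\bth-\bm y^0\|_2^2+\tau\|\tilde\bth-\bth\|_2^2-\tau(1-\tau)\|\bth-\bm y^0\|_2^2 .
\]
Hence the cost $\cC=\cC_{\eps,\gamma}$ with target $\bm y$ satisfies
\begin{equation}\label{growth}
\cC(\tilde x)-\cC(x)\ge\frac\tau2\|\tilde\bth-\bth\|_2^2\qquad\text{for all }\tilde x\in\cA .
\end{equation}
So $x$ is a minimizer for $\bm y$, and every other minimizer has the same state. By Theorem \ref{th:lag} and Lemma \ref{lem:inj}, $x$ is the only minimizer. Let $\bl$ be its multiplier.

We note that $\bh\ne0$. Otherwise $x=0$ and $\lambda_1=-(1-\tau)\sS y^0_1$. Then $(P_{\vec h_1})$ would give $0=\io\sS y^0_1=\io y^0_1w$, contrary to the choice of $\bm y^0$.

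\smallskip
{\it (B). The Hessian of $\cL$ at $(x,\bl)$ is invertible.} The Hessian is a compact perturbation of the isomorphism associated with the quadratic form $\gamma|\bk|^2+\eps\|\beta\|^2-2\io\bm\iota'\cdot\bm\ell'$. It is thus enough to prove that it is injective. Let $(\xi,\bm\ell)$ be in its kernel, with $\xi=(\bk,\beta,\bm\iota)$. Then
\[
DG(x)\xi=0,\qquad D_x^2\cL(x,\bl)(\xi,\xi)=\langle DG(x)\xi,\bm\ell\rangle=0 .
\]
By Theorem \ref{th:lag}, $\xi$ is tangent at $x$ to a smooth curve in $\cA$. Along this curve $\cC=\cL(\cdot,\bl)$, so \eqref{growth} gives $D^2_x\cL(x,\bl)(\xi,\xi)\ge\tau\|\bm\iota\|_2^2$. Hence $\bm\iota=0$, and $(\xi,\bm\ell)=0$ by Lemma \ref{lem:lin}.

\smallskip
{\it (C). Conclusion.} By the implicit function theorem, there is a neighbourhood $\mathcal U$ of $(x,\bl)$ such that, for each target near $\bm y$, the system \eqref{EQ} has exactly one solution in $\mathcal U$. This solution depends smoothly on the target.

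Let $\bm y_k\to\bm y$, and let $x_k$ be any minimizers for $\bm y_k$, with multipliers $\bl_k$. By Lemma \ref{lem:basic}$(ii)$ and (A), $x_k\to x$ in $\cH$. The Volterra equation \eqref{volt} then shows that $\bl_k\to\bl$ uniformly, and $(P_{\lambda_i})$ gives convergence in $V^n$. So, for targets close enough to $\bm y$, every minimizer and its multiplier lie in $\mathcal U$. Thus $\bm y\in\mathcal O$. Since $\tau$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Concluding remarks}

The penalization does not create an obstruction to accuracy that persists as it is removed: by Corollary \ref{cor:inf}, the optimal states converge to any target. It does decide whether a minimizer exists. We close by showing that neither term can be dropped. It is enough to consider $n=1$, taking the other targets equal to zero.

\begin{remark}[\bf The case $\gamma=0$]
Let $\eps\ge0$ and $\vthb\equiv1$. Take $\alpha=0$ and $\vec h=H\vec m(1)$. Replacing $\vth$ by $1-\min\{1,\operatorname{dist}(\vth-1,2\pi\mathbb Z)\}$ does not increase the energy. So the energy has a minimizer $\vth_H$ with values in $[0,1]$. Comparison with $\min\{\sqrt Hs,1\}$ gives $\io(1-\cos(\vth_H-1))=O(H^{-1/2})$ as $H\to\infty$. Hence $\inf_\cA\cC_{\eps,0}=0$. The infimum is not attained, because states vanish at $s=0$.
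\end{remark}

\begin{remark}[\bf The case $\eps=0<\gamma$]
Let $y$ be a rough target with $\io yw=0$, and suppose that a minimizer exists. By Theorem \ref{th:lag} and $(P_\alpha)$, we have $r\lambda=0$. On an interval where $r\ne0$ we would have $\lambda=0$, hence $y=\vth$, which contradicts roughness. So $r\equiv0$. By \eqref{qr}, $q$ is constant and $\vth$ is a multiple of $w$. The minimal cost is therefore at least $\frac12\|y\|_2^2$.

On the other hand, choose $\alpha\in V$ with $\io(\sS y)\sin\alpha\ne0$, and let $\vec h=(\tau,0)$. The cost is then $\frac12\|y\|_2^2+\tau\io(\sS y)\sin\alpha+O(\tau^2)$. This is smaller than $\frac12\|y\|_2^2$ for a suitable small $\tau$, a contradiction.
\end{remark}

Together with \cite[Theorem 1.2]{DGT}, these remarks show that minimizers exist for all targets if and only if $\eps>0$ and $\gamma>0$.

\end{document}
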